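\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\HH}{\boldsymbol H}
\newcommand{\VV}{\boldsymbol V}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
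\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[Exponential attractors for NSV equations with memory]
{Exponential attractors for Navier-Stokes-Voigt equations with memory in 3D:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Plinio, Giorgini, Pata and Temam proved that the three-dimensional
Navier-Stokes-Voigt system with purely hereditary viscosity and Ekman damping
has a regular exponential attractor. We give a short self-contained proof of
their theorem. The absorbing set comes from one Lyapunov functional, quadratic
in the energy, while regularity and compactness are read off the variation of
constants formula. The extra smoothness of the external force, originally
required for weaker dampings, turns out to be unnecessary.
\end{abstract}

\maketitle

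\section{Introduction}

\noindent
Consider an incompressible Kelvin-Voigt fluid filling a smooth bounded domain
$\Omega\subset\R^3$. If its viscosity is entirely hereditary, the velocity $u$
and the pressure $\pi$ obey the Navier-Stokes-Voigt (NSV) equations with memory
\begin{equation}
\label{NSV}
\begin{cases}
\displaystyle
\partial_t(u-\alpha\Delta u)-\int_0^\infty g(s)\Delta u(t-s)\dd s
+\beta u+(u\cdot\nabla)u+\nabla\pi=f,\\
\operatorname{div}u=0,\qquad u_{|\partial\Omega}=0,
\end{cases}
\end{equation}
the values of $u$ for $t\leq0$ being prescribed. Here $\alpha>0$, the force $f$
does not depend on time, the kernel $g$ is convex with unit mass, and $\beta u$,
with $\beta>0$, is the Ekman damping.

The model without memory goes back to Oskolkov \cite{OSK}, and its attractors
are studied in \cite{KT,CZG}. Gal and Tachim-Medjo \cite{GTM} constructed
exponential attractors when the memory acts together with an instantaneous
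viscosity. In \eqref{NSV} the latter is missing, so that the energy balance
gives no direct dissipation of $\nabla u$. Di Plinio, Giorgini, Pata and Temam
\cite[Theorem 7.2]{DGPT} showed that a regular exponential attractor exists all
the same. They also allow the weaker damping $\beta A^{-\vartheta}u$, where $A$
is the Stokes operator and $\vartheta\geq0$, provided that
\begin{equation}
\label{extra}
f\in\fD(A^{\varrho/2})\quad\text{for some }\varrho\geq 0\text{ with }
\varrho>\vartheta-\tfrac12.
\end{equation}
Their argument, which is the only one we know of, obtains an absorbing set from
a one-parameter family of functionals and a Gronwall lemma with parameter
\cite{PatG}. It continues with two decompositions of the semigroup and three
higher order energy estimates, and ends by invoking an abstract theorem on
equations with memory \cite{DGP}, which rests in turn on a compactness criterion
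in the history space.

The purpose of this note is to prove the same theorem without these tools, for
every $\vartheta\geq0$ and every square summable $f$. In particular,
\eqref{extra} is not needed. There are two simplifications.

The first concerns dissipativity. The $g$-average $m$ of the past history has
time derivative $u$, up to a term controlled by the memory dissipation. Hence,
subtracting $\la f,m\ra$ from the energy, we obtain a quantity $G$ whose growth
rate is bounded by a constant. Passing from $G$ to $G^2$ multiplies the
dissipation by the energy, and this is enough to absorb the convective term.
The absorbing set follows from a single functional $\frac12G^2+k\Phi$, where
$\Phi$ is a cross term and $k$ is a fixed number.

The second concerns the remainder of the proof. The nonlinearity acts only on
the velocity component, where it gains half a derivative. The Duhamel integral
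is therefore an average of elements of a compact set, and belongs to the domain
of the generator. This gives compactness and time regularity with no analysis
of the history variable, and with no further energy estimate.

Several ingredients are borrowed. The functional $\Phi$ is a variant of the
cross term of \cite{DGPT,PatE}. The energy is also corrected by pairing the force
with the history in \cite{DGMP}, for the Benjamin-Bona-Mahony equation with a
small force. Combining powers of the energy with a cross term is familiar from
the theory of nonlinear damping \cite{HZ}. The bootstrap through $H^{3/2}$ is in
the spirit of \cite{KT}, and the use of Duhamel integrals to get compactness is
classical \cite{WEB}. The final covering argument is the usual one
\cite{EFNT,EMZ} (see \cite{CS} for a recent account), joined with the
transitivity of exponential attraction \cite{FGMZ}; we prove what we need of
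both. Our contribution is the Lyapunov functional, together with the reduction
of the other steps to one integral formula.

Sections \ref{secMS} and \ref{secDS} introduce the setting and the semigroup.
The absorbing set is found in Section \ref{secD}, and the same computation
yields in Section \ref{secL} the decay of the linear part.
Section \ref{secR} deals with regularity. The main result,
Theorem \ref{MAIN}, is stated in Section \ref{secEA} and proved in
Section \ref{secP}. Section \ref{secF} contains some comments, notably on the
case $\beta=0$.

\section{Mathematical Setting and Notation}
\label{secMS}

\noindent
We follow the notation of \cite{DGPT}. Let $(\HH,\la\cdot,\cdot\ra,\|\cdot\|)$
be the space of divergence-free fields of $[L^2(\Omega)]^3$ with vanishing normal
trace, $P$ the Leray projection, and $A=-P\Delta$ the Stokes operator, which is
strictly positive and selfadjoint with compact inverse. For $r\in\R$ we put
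$$V^r=\fD(A^{r/2}),\qquad \|u\|_r=\|A^{r/2}u\|,\qquad \VV=V^1,\qquad
A_\alpha=I+\alpha A.$$
Duality pairings are also written $\la\cdot,\cdot\ra$. Recall that
$V^r\subset[H^r(\Omega)]^3$ for $0\leq r\leq2$ (see \cite{BF}), so that
$V^{1/2}$, $V^{3/4}$ and $V^1$ embed into $L^3$, $L^4$ and $L^6$, respectively.
The bilinear map $B$ given by
$$\la B(u,v),w\ra=\int_\Omega(u\cdot\nabla)v\cdot w\dd x,\qquad u,v,w\in\VV,$$
satisfies $\la B(u,v),w\ra=-\la B(u,w),v\ra$. By the H\"older inequality,
\begin{align}
\label{B1}
\|B(u,u)\|_{-1}&\leq C\|u\|_{3/4}^2,\\
\label{B2}
\|B(u,v)\|_{-1/2}&\leq C\|u\|_1\|v\|_1,\\
\label{B3}
\|B(u,v)\|&\leq C\|u\|_1\|v\|_{3/2}.
\end{align}

The assumptions on the kernel are those of \cite{DGPT}. Namely,
$$g(s)=\int_s^\infty\mu(y)\dd y,\qquad \int_0^\infty g(s)\dd s=1,$$
where $\mu\geq0$ is locally absolutely continuous on $\R^+=(0,\infty)$, possibly
unbounded near zero, has finite mass $\kappa$, and fulfills the Dafermos
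condition $\mu'+\delta\mu\leq0$ almost everywhere, for some $\delta>0$. Thus
\begin{equation}
\label{kernel}
\mu(s+t)\leq\e^{-\delta t}\mu(s)\qquad\text{and}\qquad g(s)\leq\mu(s)/\delta.
\end{equation}
For $r\in[0,1]$ we define the Hilbert spaces
$$\cM^r=L^2_\mu(\R^+;V^{r+1}),\qquad\cH^r=V^{r+1}\times\cM^r,$$
the latter normed by
$$\|(u,\eta)\|_{\cH^r}^2=\|u\|_r^2+\alpha\|u\|_{r+1}^2+\|\eta\|_{\cM^r}^2.$$
The index $r=0$ is omitted, and $\cH$ is the phase space. To each $\eta\in\cM$
we associate the two averages
$$p=p[\eta]=\int_0^\infty\mu(s)\eta(s)\dd s,\qquad
m=m[\eta]=\int_0^\infty g(s)\eta(s)\dd s.$$
On account of \eqref{kernel},
\begin{equation}
\label{pm}
\|p\|_1\leq\sqrt\kappa\,\|\eta\|_\cM,\qquad
\|m\|_1\leq\delta^{-1}\sqrt\kappa\,\|\eta\|_\cM.
\end{equation}

Let $T=-\partial_s$ be the generator of the right translations $\e^{tT}$ on
$\cM$. Then
$$\|\e^{tT}\eta\|_\cM^2\leq\e^{-\delta t}\|\eta\|_\cM^2,\qquad
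m[\e^{tT}\eta]=\int_0^\infty g(s+t)\eta(s)\dd s.$$
Differentiating at $t=0$, we find for every $\eta\in\fD(T)$
\begin{equation}
\label{T}
\la T\eta,\eta\ra_\cM\leq-\frac\delta2\|\eta\|_\cM^2,\qquad m[T\eta]=-p[\eta].
\end{equation}
The second relation uses dominated convergence, as
$0\leq g(s)-g(s+t)\leq t\mu(s)$.

\subsection*{General agreement}
The data $\alpha>0$, $\beta>0$, $\vartheta\geq0$ and $f\in\HH$ are fixed.
Positive constants $C$ and increasing positive functions $\cQ$ may change from
line to line, and may depend on these data, on $\Omega$ and on $\mu$. We write
$\bB_{\mathcal Y}(R)$ for the closed ball of radius $R$ centered at the origin
of a Banach space $\mathcal Y$.

\section{The Dynamical System}
\label{secDS}

\noindent
In terms of the history variable $\eta^t(s)=\int_0^su(t-y)\dd y$ of Dafermos
\cite{DAF}, and with $Pf$ renamed $f$, problem \eqref{NSV} is the case
$\vartheta=0$ of the system
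\begin{equation}
\label{SYS}
\begin{cases}
A_\alpha\partial_tu+Ap=N(u),\\
\partial_t\eta=T\eta+u,
\end{cases}
\qquad N(u)=f-\beta A^{-\vartheta}u-B(u,u).
\end{equation}
As in \cite{DGPT}, a solution is a function
$U=(u,\eta)\in\mathcal C([0,\infty),\cH)$, with $\partial_tu$ locally square
summable in $\VV$, which satisfies the first equation in $V^{-1}$ for almost
every $t$, and the second one in the mild sense.

We rewrite \eqref{SYS} as $\partial_tU=\bA U+JN(u)$, where
$$\bA(u,\eta)=(-A_\alpha^{-1}Ap,\,T\eta+u),\qquad
\fD(\bA)=\VV\times\fD(T),\qquad Jh=(A_\alpha^{-1}h,0).$$
The operator $\bA$ differs from $(u,\eta)\mapsto(0,T\eta)$ by a bounded operator,
which is skew-symmetric on $\cH$ because $\la Ap,u\ra=\la\eta,u\ra_\cM$. Hence
$\bA$ generates a strongly continuous semigroup $L(t)$ of contractions (we refer
to \cite{PAZ} for basic semigroup theory). Moving a bounded operator from the
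forcing term to the generator does not alter mild solutions. Therefore, the
solutions to \eqref{SYS} with $U(0)=U_0$ are exactly the continuous functions
satisfying
\begin{equation}
\label{DUH}
U(t)=L(t)U_0+\cI[N(u)](t),\qquad\text{where}\quad
\cI[h](t)=\int_0^tL(t-y)Jh(y)\dd y.
\end{equation}

Note that $J$ takes values in $\fD(\bA)$, with $\bA Jh=(0,A_\alpha^{-1}h)$, and
\begin{equation}
\label{J}
\|Jh\|_{\cH^r}+\|\bA Jh\|_\cH\leq C\|h\|_{r-1},\qquad r\in[0,1].
\end{equation}
So, if $U_0\in\fD(\bA)$ and $h$ is continuous with values in $V^{-1}$, the
function $U=L(\cdot)U_0+\cI[h]$ is of class $\mathcal C^1$ in $\cH$, lies in
$\fD(\bA)$, and solves
\begin{equation}
\label{LIN}
\partial_tU=\bA U+Jh.
\end{equation}
We call such a solution \emph{regular}. By \eqref{T}, its energy
$\cE=\frac12\|U\|_\cH^2$ fulfills
\begin{equation}
\label{EN}
\ddt\cE+\frac\delta2\|\eta\|_\cM^2\leq\la h,u\ra.
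\end{equation}

\begin{proposition}
System \eqref{SYS} generates a strongly continuous semigroup $S(t)$ on $\cH$.
Any two solutions remaining in $\bB_\cH(R)$ up to time $t$ satisfy
\begin{equation}
\label{LIP}
\|U_1(t)-U_2(t)\|_\cH\leq\e^{\cQ(R)t}\|U_1(0)-U_2(0)\|_\cH.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{B2},
\begin{equation}
\label{NLIP}
N:\VV\to V^{-1/2}\quad\text{is Lipschitz continuous on bounded sets.}
\end{equation}
Thus the contraction principle solves \eqref{DUH} on a time interval depending
only on a bound for $\|U_0\|_\cH$, and the Gronwall lemma gives \eqref{LIP}.
Since $\la N(u),u\ra\leq\la f,u\ra$, we infer from \eqref{EN} that
$\|U(t)\|_\cH\leq\|U_0\|_\cH+t\|f\|$ when $U_0\in\fD(\bA)$. By density, this
bound holds for all data, and solutions are global.
\end{proof}

\section{Dissipativity}
\label{secD}

\begin{theorem}
\label{ABS}
There is $R_0>0$ such that, for every $R\geq0$ and $U_0\in\bB_\cH(R)$,
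$$\|S(t)U_0\|_\cH\leq\cQ(R)\quad\text{for }t\geq0,\qquad
\|S(t)U_0\|_\cH\leq R_0\quad\text{for }t\geq\cQ(R).$$
\end{theorem}

\subsection{Energy functionals}
Besides the energy, we use only
$$\Phi=-\la A_\alpha u,m\ra\qquad\text{and}\qquad
D=\beta\|u\|_{-\vartheta}^2+\frac\delta4\|\eta\|_\cM^2.$$
Observe that $|\Phi|\leq C\cE$, due to \eqref{pm}.

\begin{lemma}
Every regular solution to \eqref{LIN} satisfies $\partial_tm=u-p$ and
\begin{equation}
\label{PHI}
\ddt\Phi+\cE\leq C\|\eta\|_\cM^2+C\|\eta\|_\cM\|h\|_{-1},
\end{equation}
where $C$ depends only on $\alpha$, $\Omega$ and $\mu$.
\end{lemma}

\begin{proof}
As $g$ has unit mass, \eqref{T} gives $\partial_tm=m[T\eta+u]=u-p$. Since
$A_\alpha\partial_tu=h-Ap$,
$$\ddt\Phi+\la A_\alpha u,u\ra=\la A_\alpha u,p\ra+\la Ap,m\ra-\la h,m\ra.$$
We have $\la A_\alpha u,p\ra\leq\frac12\la A_\alpha u,u\ra+C\|p\|_1^2$ and
$2\cE=\la A_\alpha u,u\ra+\|\eta\|_\cM^2$, so the claim follows from \eqref{pm}.
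\end{proof}

We now take $h=N(u)$.

\begin{lemma}
Let $c=\kappa\|f\|_{-1}^2/\delta$. Every regular solution to \eqref{SYS}
satisfies
\begin{equation}
\label{ONE}
\ddt\big(\cE-\la f,m\ra\big)\leq c-D.
\end{equation}
Moreover, for each $\eps>0$ there is $C_\eps>0$, independent of the solution,
such that
\begin{equation}
\label{TWO}
\ddt\Phi+\cE\leq(\eps\cE+C_\eps)(1+D).
\end{equation}
\end{lemma}

\begin{proof}
We have $\la N(u),u\ra=\la f,u\ra-\beta\|u\|_{-\vartheta}^2$ and, by the previous
lemma and \eqref{pm},
$$\la f,u\ra-\ddt\la f,m\ra=\la f,p\ra\leq\frac\delta4\|\eta\|_\cM^2+c.$$
Inserting these relations in \eqref{EN} gives \eqref{ONE}.

Next, apply the inequality
$\lambda^{3/4}\leq\eps\lambda+C_\eps\lambda^{-\vartheta}$ to the eigenvalues of
$A$. Together with \eqref{B1} and the fact that $\beta>0$, it yields
$$\|N(u)\|_{-1}\leq C+C\|u\|_{3/4}^2\leq C(1+\eps\cE)+C_\eps D.$$
Then \eqref{PHI} becomes
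$$\ddt\Phi+\cE\leq CD+C\|\eta\|_\cM(1+\eps\cE)+C_\eps\|\eta\|_\cM D.$$
In the second term on the right we use $\|\eta\|_\cM\leq C(1+D)$, and in the
third one $C_\eps\|\eta\|_\cM\leq\eps\cE+C_\eps^2$. The sum is thus bounded by
$(C\eps\cE+C_\eps)(1+D)$, with a new $C_\eps$ and with $C$ independent of
$\eps$. Renaming $\eps$, we get \eqref{TWO}.
\end{proof}

\subsection{Proof of Theorem \ref{ABS}}
Fix $k=2(c+1)$ and $\eps=1/(2k)$. Since $|\la f,m\ra|\leq\frac12\cE+C$, we can
choose a constant $a$ so large that $G=\cE-\la f,m\ra+a$ satisfies
$$\tfrac12\cE+kC_\eps\leq G\leq\tfrac32\cE+C.$$
In particular, $k(\eps\cE+C_\eps)\leq G$. Define
$$\Lambda=\tfrac12G^2+k\Phi.$$
Along regular solutions, \eqref{ONE} and \eqref{TWO} give
$$\ddt\Lambda\leq G(c-D)+G(1+D)-k\cE=(c+1)(G-2\cE)\leq-\tfrac12\cE+C.$$
On the other hand, recalling that $|\Phi|\leq C\cE$,
\begin{equation}
\label{COER}
\tfrac1{16}\cE^2-C\leq\Lambda\leq C(\cE^2+1).
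\end{equation}
Hence there is a level $\ell$ such that $\ddt\Lambda\leq-1$ whenever
$\Lambda\geq\ell$, and so
$$\Lambda(t)\leq\max\{\ell,\Lambda(0)-t\},\qquad t\geq0.$$
As $\Lambda$ is a continuous function on $\cH$, this inequality extends by
density to all solutions. In view of \eqref{COER}, the theorem is proved.
\qed

\section{Exponential Decay of the Linear Semigroup}
\label{secL}

\noindent
Let us introduce the Banach space
$$\cZ=\cH^1\cap\fD(\bA),\qquad\|U\|_\cZ=\|U\|_{\cH^1}+\|\bA U\|_\cH.$$

\begin{lemma}
\label{DEC}
There is $\omega>0$ such that $L(t)$ is a strongly continuous semigroup of norm
at most $2\e^{-\omega t}$ on $\cZ$ and on each $\cH^r$, $r\in[0,1]$.
\end{lemma}

\begin{proof}
For $h=0$ and $\eps>0$ small, \eqref{EN} and \eqref{PHI} imply
$$\ddt(\cE+\eps\Phi)+\eps\cE\leq0,\qquad\tfrac12\cE\leq\cE+\eps\Phi\leq2\cE.$$
By density, this proves the bound on $\cH$, with $\omega=\eps/4$. The other cases
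follow because $L(t)$ commutes with $\bA$ and with the componentwise action of
$A^{-r/2}$, which is an isometry of $\cH$ onto $\cH^r$.
\end{proof}

Combining the lemma with \eqref{J}, we obtain for $r\in[0,1]$
\begin{align}
\label{I1}
\|\cI[h](t)\|_{\cH^r}&\leq C\int_0^t\e^{-\omega(t-y)}\|h(y)\|_{r-1}\dd y,\\
\label{I2}
\|\cI[h](t)\|_\cZ&\leq C\sup_{0\leq y\leq t}\|h(y)\|.
\end{align}

\section{Regular Exponentially Attracting Sets}
\label{secR}

\begin{definition}
A bounded set $\cB_\star\subset\cH$ is \emph{exponentially attracting} if, for
some $\sigma>0$ and some $\cQ$,
$$\dist_\cH(S(t)U_0,\cB_\star)\leq\cQ(\|U_0\|_\cH)\e^{-\sigma t},
\qquad\forall\,U_0\in\cH,\ t\geq0.$$
\end{definition}

By Theorem \ref{ABS}, it suffices to check this for $U_0\in\bB_\cH(R_0)$.

\begin{proposition}
\label{REG}
Some ball $\cB_\star=\bB_\cZ(R_\star)$ is exponentially attracting, and the set
$$\cX=\bigcup_{t\geq0}S(t)\cB_\star$$
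is bounded in $\cZ$.
\end{proposition}

\begin{proof}
Let $U_0\in\bB_\cH(R)$, and allow $C$ to depend on $R$. By Theorem \ref{ABS} and
\eqref{NLIP}, we have $\|u(t)\|_1+\|N(u(t))\|_{-1/2}\leq C$ for all $t\geq0$.
Write $u=v+w$, where $v$ and $w$ are the first components of $L(t)U_0$ and
$\cI[N(u)](t)$. From Lemma \ref{DEC}, and from \eqref{I1} with $r=1/2$,
$$\|v(t)\|_1\leq C\e^{-\omega t},\qquad\|w(t)\|_{3/2}\leq C.$$
Consequently, \eqref{B2} and \eqref{B3} give
$$\|B(u,v)\|_{-1}\leq C\e^{-\omega t},\qquad\|B(u,w)\|\leq C.$$
We now regroup \eqref{DUH} as $S(t)U_0=Y(t)+Z(t)$, with
$$Y=L(\cdot)U_0-\cI[B(u,v)],\qquad Z=\cI[f-\beta A^{-\vartheta}u-B(u,w)].$$
By \eqref{I1} with $r=0$ and \eqref{I2},
$$\|Y(t)\|_\cH\leq C(1+t)\e^{-\omega t},\qquad\|Z(t)\|_\cZ\leq C.$$
The choice $R=R_0$ proves the first claim and determines $R_\star$.

If $U_0\in\cB_\star$, then Lemma \ref{DEC} bounds $L(t)U_0$ in $\cZ$, hence $v$
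in $V^2$, hence $B(u,v)$ in $\HH$ by \eqref{B3}. Thus, by \eqref{I2}, $Y(t)$ is
uniformly bounded in $\cZ$ as well, and the second claim follows.
\end{proof}

\section{Exponential Attractors}
\label{secEA}

\begin{definition}
An \emph{exponential attractor} is a compact exponentially attracting set
$\fE\subset\cH$ such that $S(t)\fE\subset\fE$ for all $t\geq0$, and whose fractal
dimension
$$\dim_\cH(\fE)=\limsup_{\eps\to0}\frac{\ln n_\eps}{\ln(1/\eps)}$$
is finite. Here $n_\eps$ is the least cardinality of a cover of $\fE$ by balls of
$\cH$ of radius $\eps$.
\end{definition}

We can now state the main result.

\begin{theorem}
\label{MAIN}
Let $\alpha>0$, $\beta>0$, $\vartheta\geq0$ and $f\in\HH$, and let the kernel be
as in Section \ref{secMS}. Then the semigroup $S(t)$ generated by \eqref{SYS} on
$\cH$ has an exponential attractor $\fE$, bounded in $\cH^1$.
\end{theorem}

A semigroup of continuous maps with a compact set attracting all bounded sets
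has a global attractor, contained in that set (see e.g.\ \cite[Theorem 2.3]{CS}).
This gives the following consequence.

\begin{corollary}
The global attractor of $S(t)$ exists, is bounded in $\cH^1$, and has finite
fractal dimension in $\cH$.
\end{corollary}

We shall deduce Theorem \ref{MAIN} from a covering lemma. Its proof uses nothing
about $S(t)$ except \eqref{LIP} and Theorem \ref{ABS}.

\begin{lemma}
\label{COV}
Let $\cX\subset\cH$ be a bounded set with the following properties.
\begin{itemize}
\item[\textbf{(i)}] $\cX$ is exponentially attracting, and $S(t)\cX\subset\cX$
for all $t\geq0$.
\item[\textbf{(ii)}] The maps $t\mapsto S(t)U$ are Lipschitz continuous from
$[0,\infty)$ to $\cH$, uniformly with respect to $U\in\cX$.
\item[\textbf{(iii)}] There are $t_\star>0$ and a compact set $\cK\subset\cH$
such that
$$S(t_\star)U_1-S(t_\star)U_2\in d\,\big(\bB_\cH(\tfrac18)+\cK\big)$$
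whenever $d>0$ and $U_1,U_2\in\cX$ satisfy $\|U_1-U_2\|_\cH\leq d$.
\end{itemize}
Then the closure of $\cX$ in $\cH$ contains an exponential attractor.
\end{lemma}

\begin{proof}
Cover $\cK$ by $\nu$ balls of radius $1/8$. By (iii), $S(t_\star)$ maps any
subset of $\cX$ of diameter at most $d$ into the union of $\nu$ balls of radius
$d/4$. Fix $d_0>\operatorname{diam}\cX$. By induction, $\cX_n=S(nt_\star)\cX$ is
the union of at most $\nu^n$ nonempty sets of diameter at most $d_02^{-n}$.
Choose a point in each of them, call $E_n$ the set of these points, and define
$$\fE=\overline{\bigcup_{j\geq0}\,\bigcup_{t\geq0}S(t)E_j}.$$
This set lies in the closure of $\cX$, and is positively invariant because
$S(t)$ is continuous.

\smallskip
\noindent\emph{Dimension.}
Let $n\geq1$. If $j\geq n$ or $t\geq nt_\star$, then $S(t)E_j\subset\cX_n$, which
is covered by $\nu^n$ closed balls of radius $d_02^{-n}$. The remaining points
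lie on at most $n\nu^n$ arcs of trajectories, each of duration $nt_\star$. By
(ii), every such arc is covered by $Cn2^n$ balls of the same radius. Altogether,
$Cn^2(2\nu)^n$ closed balls of radius $d_02^{-n}$ cover $\fE$. Hence $\fE$ is
compact and $\dim_\cH(\fE)\leq1+\log_2\nu$.

\smallskip
\noindent\emph{Attraction.}
Let $U_0\in\bB_\cH(R_0)$ and $t=\tau+nt_\star$, with $\tau\geq0$. By (i), there
is $Z\in\cX$ such that $\|S(\tau)U_0-Z\|_\cH\leq C\e^{-\sigma\tau}$. The orbits
of $U_0$ and $Z$ stay in a fixed ball, and $S(nt_\star)Z$ is within $d_02^{-n}$
of $E_n\subset\fE$. Therefore, by \eqref{LIP}, there is a constant $C_1$ such
that
$$\dist_\cH(S(t)U_0,\fE)\leq C\e^{C_1n-\sigma\tau}+d_02^{-n}.$$
Take $n=\lfloor\gamma t\rfloor$, where $\gamma>0$ is so small that
$\gamma t_\star\leq1/2$ and $\gamma C_1\leq\sigma/4$. Then $\tau\geq t/2$, and
the right-hand side is at most $C\e^{-\sigma t/4}+2d_02^{-\gamma t}$.
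\end{proof}

\section{Proof of Theorem \ref{MAIN}}
\label{secP}

\noindent
We apply Lemma \ref{COV} to the set $\cX$ of Proposition \ref{REG}. It is
contained in a closed ball of $\cH^1$, and such a ball is closed in $\cH$, being
weakly compact. So the resulting exponential attractor will be bounded in
$\cH^1$.

\subsection*{$\bullet$ Verifying (i) and (ii)}
The set $\cX$ is positively invariant by definition, and contains the
exponentially attracting ball $\cB_\star$. Since $\cX$ is bounded in $\cZ$, the
solutions starting from $\cX$ are regular, and $\partial_tU=\bA U+JN(u)$ is
uniformly bounded in $\cH$.

\subsection*{$\bullet$ Verifying (iii)}
Fix $t_\star$ with $2\e^{-\omega t_\star}\leq1/8$, and let $U_1,U_2\in\cX$ with
$\|U_1-U_2\|_\cH\leq d$. Calling $u_i(t)$ the first component of $S(t)U_i$, we
have from \eqref{DUH}
$$S(t_\star)U_1-S(t_\star)U_2=L(t_\star)(U_1-U_2)
+\int_0^{t_\star}L(t_\star-y)J\big[N(u_1(y))-N(u_2(y))\big]\dd y.$$
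By Lemma \ref{DEC}, the first term belongs to $d\,\bB_\cH(\frac18)$. By
\eqref{LIP} and \eqref{NLIP}, there is a constant $C_\star$, depending only on
$\cX$ and $t_\star$, such that
$$\|N(u_1(y))-N(u_2(y))\|_{-1/2}\leq C_\star d,\qquad y\in[0,t_\star].$$
Thus the integral is $d$ times an average of elements of
$$\cK_0=\big\{t_\star L(y)Jh:\ y\in[0,t_\star],\ \|h\|_{-1/2}\leq C_\star\big\},$$
and so it belongs to $d\,\cK$, where $\cK$ is the closed convex hull of $\cK_0$.
Closed balls of $V^{-1/2}$ are compact in $V^{-1}$, and the map
$(y,h)\mapsto L(y)Jh$ is continuous from $[0,t_\star]\times V^{-1}$ to $\cH$.
Hence $\cK_0$ is compact. By Mazur's theorem, the closed convex hull of a compact
subset of a Banach space is compact. This proves (iii), and the theorem.
\qed

\section{Further Developments}
\label{secF}

\subsection*{I}
The condition $\beta>0$ was used only to prove \eqref{TWO}, and can be dropped
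when the force is small. Indeed, let $\beta=0$. Then
$\|N(u)\|_{-1}\leq\|f\|_{-1}+C\cE$, and \eqref{PHI} with the Young inequality
gives
$$\ddt\Phi+\tfrac12\cE\leq C_0(1+\cE)D+\|f\|_{-1}^2,$$
where $C_0$ does not depend on $f$. Take $k=1/(2C_0)$, and choose $a$ so that
$\frac12(1+\cE)\leq G\leq\frac32\cE+C$. By \eqref{ONE},
$$\ddt\Lambda\leq cG-\tfrac k2\cE+C\leq-\tfrac12(k-3c)\cE+C.$$
Hence Theorems \ref{ABS} and \ref{MAIN} remain true for $\beta=0$, provided that
$\|f\|_{-1}^2<\delta/(6\kappa C_0)$. We do not know whether an absorbing set
exists for $\beta=0$ and an arbitrary force.

\subsection*{II}
Under \eqref{extra}, the estimate of \cite[Theorem 4.2]{DGPT} produces an
absorbing ball of radius proportional to $\|f\|_\varrho$. This information plays
no role in Theorem \ref{MAIN}, and our argument does not recover it. It would be
interesting to find the optimal growth of $R_0$ with respect to $\|f\|$ when
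\eqref{extra} fails.

\end{document}
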